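\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\mathrm{alph}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{{\cal E}}
\begin{document}
\title{The automaticity problem for morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm which decides whether an arbitrary morphic word is
automatic, and in which bases. Previously this was known for uniformly
recurrent words. We also decide whether a morphic word is automatic in a given
Pisot numeration system.
\end{abstract}

\section{Introduction}
Cobham \cite{C2} showed that the $k$-automatic words are the codings of fixed
points of morphisms of constant length $k$. Morphisms of nonconstant length
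can also generate automatic words. A sufficient condition for this is due to
Dekking \cite{De}. Allouche, Dekking and Queff\'elec \cite{ADQ} found many
such hidden automatic words and raised the problem of recognizing them.
Necessary conditions follow from the extensions of Cobham's theorem in
\cite{D1,DR}; see \cite{ASY} for other obstructions. Krawczyk and M\"ullner
\cite{KM} solved the problem for uniformly recurrent words by an eigenvector
condition on a return substitution. As far as we know, the general case has
remained open. By \cite{C1} it contains the HD0L ultimate periodicity problem,
which was solved by Durand \cite{D2} and Mitrofanov \cite{Mi}.

Here we solve the automaticity problem for all morphic words. The morphism may
be reducible and may have letters of different growth rates, including bounded
letters. Moreover, the integer base may be replaced by any Pisot numeration
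system, such as the Fibonacci system. The algorithm calls the algorithm of
\cite{D2,Mi}, and we do not estimate its complexity.

The criterion is as follows. Let $x=x_0x_1\cdots$ be a morphic word which is
not ultimately periodic. We compute a common multiple $P$ of the periods which
occur in $x$ with unbounded exponent, and we mark the positions $i$ with
$x_i\neq x_{i+P}$. Let $\sigma$ be a suitably normalized morphism generating
$x$ together with its marks, and let $\theta$ be its growth rate. For a letter
$b$ and an occurrence of a letter $c$ in $\sigma(b)$, consider the distance
from the first mark of $\sigma^{n+1}(b)$ to the first mark of its factor
$\sigma^n(c)$, if there is one. Then $x$ is automatic if and only if $\theta$
is an integer $\geq 2$, these finitely many distances eventually have the form
$\gamma\theta^n+\kappa$, and the constants $\kappa$ cancel along every cycle of
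letters. For Pisot systems the conjugates of $\theta$ are also allowed.

The proof uses a bound on periods like the one in Honkala's solution \cite{H} of the equality problem for
words generated by primitive morphisms. He separates looping morphisms, which
generate periodic words, from loop-free ones. In the loop-free case the period
of a long block is at least a fixed fraction of its length. Two decompositions
of a word into such blocks cannot slide against each other, and equality
reduces to a balance condition on lengths and a finite test. In a general
morphic word both kinds of behaviour occur at all scales. We therefore make
the separation inside the word, by means of the marks. The bound on periods
then forces a balance condition between $\sigma$ and the unknown automaton,
and this condition turns out to be sufficient.

Section 2 contains definitions and earlier results. In Section 3 we construct
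the marks and the normal form. Section 4 concerns marked factors of automatic
words. In Section 5 we define the balance condition and show that it is
sufficient. Necessity is proved in Section 6 for polynomial growth and in
Section 7 for exponential growth. Section 8 contains the main results.

For background on automatic and morphic words we refer to \cite{AS}.

\section{Preliminaries}
\subsection{Basic definitions}
Positions in words are numbered from $0$. The set of letters of a word $w$ is
$\al(w)$, and the least period of a nonempty word $w$ is $\mathrm{PER}(w)$. A
nonempty word $v$ has {\em unbounded exponent} in an infinite word $x$ if all
powers of $v$ are factors of $x$.

A {\em presentation} of $x$ is a triple $(\sigma,a,\varphi)$ such that
$\sigma:A^{\ast}\longrightarrow A^{\ast}$ is a nonerasing morphism,
$\sigma(a)\in aA^+$, $\varphi$ is a letter-to-letter morphism,
$x=\varphi(\sigma^{\omega}(a))$, and every letter of $A$ occurs in
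$\sigma^{\omega}(a)$. Every infinite morphic image of a pure morphic word
effectively has a presentation \cite{CN,D2}. We write
$$y=\sigma^{\omega}(a),\qquad G(n)=|\sigma^n(a)|.$$
The {\em growth rate} $\theta\geq 1$ is the spectral radius of the incidence
matrix of $\sigma$. A letter $b$ is {\em growing} if
$|\sigma^n(b)|\rightarrow\infty$, and {\em bounded} otherwise.

We use the standard block construction \cite{Q}. Take the factors of length
$k$ of $y$ as letters, and map $b_1\cdots b_k$ to the sequence of the first
$|\sigma(b_1)|$ factors of length $k$ of $\sigma(b_1\cdots b_k)$. This gives a
presentation of the word whose $i$th letter is $x_i\cdots x_{i+k-1}$.

Call $Y\subseteq A$ {\em stable} if, for all $b\in A$, we have $b\in Y$ exactly
when $\al(\sigma(b))$ meets $Y$. For example, the set of growing letters is
stable. For $b\in Y$ let $\first_Y(b)$ and $\last_Y(b)$ be the first and the
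last letter of $\sigma(b)$ belonging to $Y$. If $\sigma$ is replaced by
$\sigma^k$, then $Y$ remains stable and these maps are replaced by their $k$th
iterates. Hence they become idempotent for $k=|A|!$.

\subsection{Pisot numeration systems}
A {\em Pisot number} is a real algebraic integer $\beta>1$ whose other
conjugates have modulus less than $1$. Its powers $\beta^s$, $s\geq 1$, are
Pisot numbers generating the same field. A {\em Pisot numeration system} is an
increasing sequence of integers $U=(U_m)_{m\geq 0}$, with $U_0=1$, which
satisfies the linear recurrence given by the minimal polynomial of a Pisot
number $\beta$. The base $k$ system is the case $U_m=k^m$.

The rational solutions of this recurrence are the sequences
$\Tr(\gamma\beta^m)$ with $\gamma\in{\mathbb Q}(\beta)$. A nonzero solution is
asymptotic to $\gamma\beta^m$. If $\beta$ has degree $g$, the sequences
$(U_{m+l})_m$, $0\leq l<g$, form a basis of the solutions.

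Integers are represented greedily as $\sum c_mU_m$, most significant digit
first. A relation on ${\mathbb N}$ is {\em $U$-recognizable} if the tuples of
representations of its elements, padded with leading zeros to any common
length, form a regular language. A word $x$ is {\em $U$-automatic} if
$\{i\mid x_i=c\}$ is $U$-recognizable for each letter $c$. The following facts
hold effectively \cite{BH,F,FS}.
\begin{enumerate}
\item[(U1)] A relation which is first-order definable from addition and
$U$-recognizable relations is $U$-recognizable.
\item[(U2)] For each finite set of integer digits, the words $c_k\cdots c_0$
with $\sum c_mU_m=0$ form a regular language.
\end{enumerate}
By (U2), the nonnegative values $\sum c_mU_m$ of the words of a regular
language over integer digits form a $U$-recognizable set.

The next lemma is a familiar pumping argument; compare \cite{CM,SS}.

\begin{lemma}\label{pump}
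Let $R\subseteq{\mathbb N}^2$ be $U$-recognizable. Assume that for each $q$
there are finitely many $\ell$ with $(q,\ell)\in R$. Then there is a constant
$C$ such that $\ell\leq C(q+1)$ for all $(q,\ell)\in R$.
\end{lemma}
{\em Proof.} Take an automaton for $R$ with $S$ states. Suppose that the
representation of $\ell$ is longer than that of $q$ by more than $S+1$. Then
the run has a loop after the leading digit of $\ell$ and within the padding of
$q$. Repeating it gives infinitely many pairs $(q,\ell')\in R$. Hence the
difference of the lengths is at most $S+1$, which implies the claim. $\Box$

\section{Marked positions in morphic words}
\subsection{Periods with unbounded exponent}
A positive integer $P$ is {\em admissible} for $x$ if it is divisible by the
length of every primitive word having unbounded exponent in $x$. We need the
theorem of \cite{D2,Mi} that ultimate periodicity of morphic words is
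decidable. The description of factors of bounded letters in the next proof
goes back to \cite{ER,Pa}.

\begin{lemma}\label{adm}
An admissible integer can be computed from a presentation of $x$.
\end{lemma}
{\em Proof.} Let $Y$ be the set of growing letters. We may assume that
$\first_Y$ and $\last_Y$ are idempotent. For each factorization
$\sigma(b)=vbw$ with $b\in A$ consider the infinite words
\begin{equation}
w\sigma(w)\sigma^2(w)\cdots \quad (w\neq\varepsilon),\qquad
\cdots\sigma^2(v)\sigma(v)v \quad (v\neq\varepsilon). \label{side}
\end{equation}
These finitely many words are morphic, if those of the second kind are read
from right to left. Decide which of their images under $\varphi$ are
ultimately periodic. For each of those, find an eventual period by trying
$1,2,\ldots$. A candidate can be tested, because by the block construction we
only have to decide whether certain letters occur infinitely often in a pure
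morphic word. Let $P$ be the product of the periods found.

Let $u$ be a primitive word of unbounded exponent in $x$, and let $F$ be the
set of factors of $u^{\omega}$. It suffices to find a word in (\ref{side})
whose image is ultimately periodic and has arbitrarily long factors in $F$.
Indeed, $|u|$ then divides every eventual period of this image.

Suppose first that $\varphi\sigma^n(b)\in F$ for some $b\in Y$ and infinitely
many $n$. The same holds for $b'=\last_Y(b)$. We have $\sigma(b')=vb'w$ with
$vw\neq\varepsilon$. All factors of the image of a corresponding word in
(\ref{side}) are in $F$, and we are done.

Otherwise there is an $n$ such that $\varphi\sigma^n(b)\notin F$ for all
$b\in Y$. Since $y=\sigma^n(y)$, there are arbitrarily long factors $t$ of $y$
which consist of bounded letters and satisfy $\varphi\sigma^n(t)\in F$. We
claim that any factor of bounded letters is made up of a bounded number of
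letters and at most two factors of words (\ref{side}) consisting of bounded
letters.

If $\sigma(a)=aw$ and $w$ has no growing letter, this is clear. If $w$ has a
growing letter, it is enough to consider the factor $t$ between two
consecutive growing letters of $y$. For $b\in Y$ let $\rho(b)$ be the suffix
of $\sigma(b)$ after its last growing letter, and let $\lambda(b)$ be the
prefix before its first growing letter. Go back to the least common ancestor
$d$ of the two letters surrounding $t$. We obtain a factor $bt'c$ of
$\sigma(d)$, where $b,c\in Y$ and $t'$ consists of bounded letters, such that
$t=t'$ or, for some $k\geq 1$,
\begin{align*}
t={}&\rho(b')\sigma(\rho(b'))\cdots\sigma^{k-2}(\rho(b'))\cdot
\sigma^{k-1}\bigl(\rho(b)\sigma(t')\lambda(c)\bigr)\\
&\cdot\sigma^{k-2}(\lambda(c'))\cdots\sigma(\lambda(c'))\lambda(c').
\end{align*}
Here $b'=\last_Y(b)$ and $c'=\first_Y(c)$. The middle factor has bounded
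length, which proves the claim.

Hence some word $W$ in (\ref{side}) consists of bounded letters and has
arbitrarily long factors $t$ with $\varphi\sigma^n(t)\in F$. Such a word $W$
is ultimately periodic, and $\sigma^n(W)$ is a tail of $W$. So $W$ has the
required properties. $\Box$

\subsection{Marks}
From now on $x$ is a morphic word and $P$ is admissible for $x$. Let $z$ be
the word with letters $z_i=(x_i,\ldots,x_{i+P})$. A letter of $z$ is
{\em marked} if its first and last components differ. A position $i$ is marked
if $z_i$ is marked.

\begin{lemma}\label{marks}
\begin{enumerate}
\item[(i)] No word containing a marked letter has unbounded exponent in $z$.
\item[(ii)] An unmarked letter $z_i$ is determined by $z_{i-1}$, and also by
$z_{i+1}$.
\item[(iii)] $x$ is ultimately periodic if and only if there are finitely many
marked positions.
\item[(iv)] If $x$ is $U$-automatic, so is $z$. If the set
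$Z_c=\{i\mid z_i=c\}$ is $U$-recognizable for every marked letter $c$, then
$x$ is $U$-automatic.
\end{enumerate}
\end{lemma}
{\em Proof.} If $v$ has unbounded exponent in $z$, the word of its first
components has unbounded exponent in $x$. The powers of that word have period
$P$, so $v$ has no marked letter. This gives (i). Claims (ii) and (iii) follow
from the definitions, and the first part of (iv) follows from (U1).

Finally, let $j<i$ be the largest marked position with $j\equiv i\pmod P$.
Then $x_i$ is the last component of $z_j$. If there is no such $j$, then
$x_i=x_{i\bmod P}$. Hence (U1) gives the second part of (iv). $\Box$

\subsection{Normal presentations}
Let $(\sigma,a,\psi)$ be a presentation of $z$. In the rest of the paper $A$,
$y$, $G$ and $\theta$ refer to this presentation. A letter $b\in A$ is
{\em marked} if $\psi(b)$ is marked. It is {\em live} if $\sigma(b)$ contains a
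marked letter. It is {\em large} if $|\sigma^n(b)|$ is not $o(G(n))$. Since
$G(n)\leq G(n+1)=O(G(n))$, the large letters form a stable set, which does not
change when $\sigma$ is replaced by a power.

Let $\Lambda$ consist of $1$ and the nonzero eigenvalues of the incidence
matrix of $\sigma$. The presentation is {\em normal} if
\begin{enumerate}
\item[(N1)] no quotient of two distinct elements of $\Lambda$ is a root of
unity,
\item[(N2)] $\al(\sigma^2(b))=\al(\sigma(b))$ for all $b\in A$,
\item[(N3)] $\first_Y$ and $\last_Y$ are idempotent when $Y$ is the set of
growing letters, of live letters, or of large letters.
\end{enumerate}
By (N2) the set of live letters is stable, and for $n\geq 1$ the word
$\sigma^n(b)$ contains a marked letter if and only if $b$ is live. A computable
power of $\sigma$ satisfies (N1) and (N2), and the $|A|!$-th power of that
morphism is normal. Further powers are normal and have the same live letters.
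{\em We assume from now on that the presentation is normal.}

Write $\sigma(a)=aw_0$, so that $y=aw_0\sigma(w_0)\sigma^2(w_0)\cdots$. By
Lemma \ref{marks}, $x$ is ultimately periodic if and only if $w_0$ has no live
letter.

Let $\E$ be the set of rational sequences which for large $n$ equal
$\sum_{\lambda\in\Lambda}R_{\lambda}(n)\lambda^n$, where the $R_{\lambda}$ are
polynomials. This set is closed under shifts, rational linear combinations and
partial sums. It contains the sequences $|\sigma^n(w)|$. For a live letter $b$
and $n\geq 1$, let $\alpha_b(n)$ be the number of letters before the first
marked letter of $\sigma^n(b)$. Let $\bar\alpha_b(n)$ be the number of letters
after the last one.

\begin{lemma}\label{seq}
\begin{enumerate}
\item[(i)] A sequence in $\E$ with infinitely many zeros is eventually zero.
\item[(ii)] $\alpha_b$ and $\bar\alpha_b$ belong to $\E$.
\item[(iii)] If $\theta=1$, every sequence in $\E$ is eventually a polynomial.
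\item[(iv)] If $\theta>1$, every sequence in $\E$ equals
$R(n)\theta^n+O(\rho^n)$ for a polynomial $R$ and some $\rho<\theta$.
Furthermore, $G(n)\sim cn^d\theta^n$ with $c>0$, $d\geq 0$.
\item[(v)] Let $\theta>1$. If $w$ contains a large letter, then
$|\sigma^n(w)|/G(n)$ has a positive limit. If it does not, then
$\sum_{j\leq n}|\sigma^j(w)|=o(G(n))$. If $b$ is large and $\sigma(b)=vbw$,
then $v$ or $w$ contains a large letter.
\end{enumerate}
\end{lemma}
{\em Proof.} Claim (i) is the Skolem--Mahler--Lech theorem for nondegenerate
recurrences \cite{EPSW}. If $\sigma(b)=vb'w$, where $b'$ is the first live
letter, then
\begin{equation}
\alpha_b(n+1)=|\sigma^n(v)|+\alpha_{b'}(n)\qquad (n\geq 1). \label{rec}
\end{equation}
By (N3), the first live letter of $\sigma(b')$ is $b'$. So $\alpha_{b'}$ is,
up to a constant, a sequence of partial sums of a sequence in $\E$. This and
the symmetric argument give (ii).

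If $\theta=1$, Kronecker's theorem and (N1) give $\Lambda=\{1\}$, whence
(iii). Let $\theta>1$. By the Perron--Frobenius theorem and (N1), $\theta$ is
the only element of $\Lambda$ of modulus $\theta$. Every letter $b$ occurs in
$y$, so $|\sigma^n(b)|=O(G(n))$. Also $\max_b|\sigma^n(b)|\geq\theta^n$. This
gives (iv) and the first claim of (v). The second claim holds because
$\sum_{j\leq n}G(j)=O(G(n))$. The third follows from the second, since
$|\sigma^n(b)|=1+\sum_{j<n}|\sigma^j(vw)|$. $\Box$

\section{Marked factors of automatic words}
In this section $x$ is $U$-automatic. Part (i) of the next lemma takes the
place of the bound for loop-free morphisms in \cite[Lemma 3]{H}. For integer
bases, statements of this kind are known; see \cite{AS,BS}.

\begin{lemma}\label{per}
There is a constant $C\geq 1$ with the following properties.
\begin{enumerate}
\item[(i)] If a factor $W$ of $z$ contains a marked letter, then
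$\mathrm{PER}(W)\geq |W|/C$.
\item[(ii)] Every nonempty factor $W$ of $z$ occurs at a position at most
$C|W|$.
\end{enumerate}
\end{lemma}
{\em Proof.} Let $R_1$ be the set of pairs $(q,\ell)$ such that $q\geq 1$ and
some factor of length $\ell$ has period $q$ and contains a marked letter. For
fixed $q$ there are finitely many such $\ell$, by Lemma \ref{marks}(i). Let
$R_2$ be the set of pairs $(\ell,p)$ such that the factor of length $\ell$ at
position $p$ does not occur earlier. For fixed $\ell$ there are finitely many
such $p$. Both relations are $U$-recognizable by (U1), so Lemma \ref{pump}
applies. $\Box$
\medskip

Let $m(\ell)$ be the least integer $m$ with $U_m>C\ell$. We show that a marked
factor almost determines the low digits of its position.

\begin{lemma}\label{digits}
There is a constant $N$ with the following property. If a factor $W$ of $z$
contains a marked letter, then the last $m(|W|)$ digits of the positions at
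which $W$ occurs form at most $N$ different strings.
\end{lemma}
{\em Proof.} Take an automaton, with $S$ states, for the triples $(p,p',\ell)$
such that the factors of length $\ell$ at $p$ and $p'$ are equal. Put
$\ell=|W|$ and $m=m(\ell)$. Let $p'\leq C\ell$ be the first occurrence of $W$,
and let $p$ be any occurrence. In the representation of $(p,p',\ell)$ the last
two tracks are zero outside the last $m$ columns. Delete loops from the run on
the earlier columns until fewer than $S$ of them remain. This gives an
occurrence $p''<U_{m+S}$ of $W$ having the same last $m$ digits as $p$.

By Lemma \ref{per}(i), distinct occurrences of $W$ are at least $\ell/C$
apart. Since $U_{m+S}=O(\ell)$, the number of possible $p''$ is bounded
independently of $W$. $\Box$

\section{Balanced presentations}
In this section $x$ is not ultimately periodic and $\theta>1$. Let $\mu$ be
the minimal polynomial of $\theta$, and let $V$ be the space of rational
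solutions of the corresponding recurrence. A sequence is {\em tame} if for
large $n$ it equals $T(n)+\kappa$, where $T\in V$ and $\kappa\in{\mathbb Q}$.
Then $T$ and $\kappa$ are unique. We say that a polynomial $\sum Q_lX^l$
{\em annihilates} a sequence $(s_n)$ if $\sum Q_ls_{n+l}=0$ for all large $n$.
Thus a rational sequence is tame if and only if $(X-1)\mu(X)$ annihilates it.

Let $\Gamma$ be the directed graph whose vertices are the live letters and
which has an edge $e=(b,v,c)$ from $b$ to $c$ for each factorization
$\sigma(b)=vcw$ with $c$ live. Note that $a$ is live. Define
$$\delta_e(n)=|\sigma^n(v)|+\alpha_c(n)-\alpha_b(n+1)\qquad (n\geq 1).$$
The presentation is {\em balanced} if
\begin{enumerate}
\item[(B1)] each $\delta_e$ is tame, say $\delta_e(n)=T_e(n)+\kappa_e$ for
large $n$,
\item[(B2)] the sum of the numbers $\kappa_e$ along every cycle of $\Gamma$ is
zero.
\end{enumerate}

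These conditions are decidable. By (\ref{rec}) we can compute a linear
recurrence for each $\delta_e$. Hence we can test (B1), and we can compute
$T_e$, $\kappa_e$ and an index from which the equality holds. It is enough to
test (B2) on the simple cycles.

\begin{lemma}\label{suff}
Let $U$ be a Pisot numeration system with Pisot number $\beta$. Assume that
$\theta$ is a Pisot number, that $\theta^r=\beta^s$ for some positive integers
$r,s$, and that the presentation is balanced. Then $x$ is $U$-automatic, and
an automaton for $x$ can be constructed.
\end{lemma}
{\em Proof.} Fix $n_0\geq 1$ such that the equalities in (B1) hold for
$n\geq n_0$. The number $\alpha_a(n)$ does not depend on $n\geq 1$; call it
$\alpha$.

A marked position $p$ lies in $\sigma^{n_0+k}(a)$ for some $k$. Its ancestors
give a path $e_1\cdots e_k$ in $\Gamma$, where $e_i=(b_{i-1},v_i,b_i)$ and
$b_0=a$, and a marked position $j$ in $\sigma^{n_0}(b_k)$. Conversely, every
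such path and position $j$ give a marked position $p$, and $z_p$ depends only
on $b_k$ and $j$. By telescoping,
\begin{align*}
p&=j+\sum_{i=1}^k|\sigma^{n_0+k-i}(v_i)|\\
&=\Bigl(\alpha+j-\alpha_{b_k}(n_0)+\sum_{i=1}^k\kappa_{e_i}\Bigr)
+\sum_{i=1}^kT_{e_i}(n_0+k-i).
\end{align*}
By (B2), the sums of the $\kappa_e$ along paths take finitely many values, so
a finite automaton can keep track of them. Hence each set $Z_c$, with $c$
marked, is a finite union of sets
\begin{equation}
\Bigl\{\kappa+\sum_{i=1}^kT_{e_i}(n_0+k-i)\ \Big|\ e_1\cdots e_k\in L\Bigr\},
\label{set}
\end{equation}
where $\kappa\in{\mathbb Q}$ and $L$ is a regular language of paths.

We have ${\mathbb Q}(\theta)={\mathbb Q}(\theta^r)={\mathbb Q}(\beta)$. Let $g$
be the degree of this field and write $T_e(n)=\Tr(\gamma_e\theta^n)$. For
$0\leq i<r$ the sequence $m\mapsto\Tr(\gamma_e\theta^{n_0+i}\beta^m)$ satisfies
the recurrence of $U$. So there are rational numbers $\eta_{e,i,l}$ such that
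$$T_e(n_0+i+rh)=\sum_{l<g}\eta_{e,i,l}\,U_{sh+l}\qquad (h\geq 0).$$
Let $M$ be a common denominator of these numbers and $\kappa$. Then $M$ times
an element of (\ref{set}) equals $\sum c_mU_m$, where the edge $e$ which is
followed by $i+rh$ further edges contributes $M\eta_{e,i,l}$ to $c_{sh+l}$,
and $M\kappa$ is added to $c_0$. Each digit depends on a bounded number of
consecutive edges. Hence a finite transducer, reading the path backwards,
computes the digit string, and the strings obtained from $L$ form a regular
language. By (U2) and (U1), the set (\ref{set}) is $U$-recognizable. Now apply
Lemma \ref{marks}(iv). All steps are effective. $\Box$

\section{The automaticity problem for polynomial growth}
The next lemma is a statement of Cobham type; compare \cite{DR}. We give a
direct proof.

\begin{lemma}\label{poly}
If $\theta=1$ and $x$ is $U$-automatic, then $x$ is ultimately periodic.
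\end{lemma}
{\em Proof.} Choose a growing letter $b$ for which the set of growing letters
in $\sigma(b)$ is minimal. By (N2), the image of each letter of this set
contains exactly the same growing letters. So we may assume that $b$ occurs in
$\sigma(b)$, and then it occurs in the image of each growing letter of
$\sigma(b)$. Since $\theta=1$, the word $\sigma^2(b)$ cannot contain $b$
twice. Hence $\sigma(b)=vbw$, where $vw$ is a nonempty word of bounded
letters. The corresponding words (\ref{side}) are ultimately periodic, so some
word has unbounded exponent in $z$. By Lemma \ref{marks}(i), $z$ has
arbitrarily long factors without marked letters.

Suppose there are infinitely many marked positions. Call the distance between
two consecutive ones a {\em gap}. We have shown that the gaps are unbounded.
Consider the least common ancestor of two consecutive marked positions. It
shows that each gap is either less than $\max_d|\sigma(d)|$ or equal to
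\begin{equation}
\bar\alpha_b(n)+|\sigma^n(t)|+\alpha_c(n)+1, \label{gap}
\end{equation}
where $n\geq 1$, the word $btc$ is a factor of the image of a letter, $b$ and
$c$ are live, and $t$ has no live letter. Conversely, all numbers (\ref{gap})
are gaps. One of these finitely many sequences is unbounded. By Lemma
\ref{seq} it is eventually a nonconstant polynomial. So the number of
different gaps in $[H,2H]$ tends to infinity with $H$.

On the other hand, by Lemma \ref{per}(ii) each gap in $[H,2H]$ occurs starting
at a position at most $3CH$. The starting positions of different such gaps are
at least $H$ apart. Hence there are at most $3C+1$ of them, a contradiction.
$\Box$

\section{The automaticity problem for exponential growth}
In this section $\theta>1$, the word $x$ is $U$-automatic but not ultimately
periodic, and $\beta$ is the Pisot number of $U$.

\subsection{Anchored sequences}
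Let $(q_n)\in\E$ be a sequence of marked positions with
$G(n)\leq q_n=O(G(n))$ for large $n$. We call it {\em anchored} if there are
constants $0<\epsilon\leq 1$ and $K$ such that the following holds for all
large $n$, with $\ell_n=\lfloor\epsilon G(n)\rfloor$. At most $K$ different
factors of $z$ of length $\ell_n$ begin at the positions $q_{n'}$, $n'\geq n$,
or at most $K$ different such factors end at these positions.

\begin{lemma}\label{anch}
Let $(q_n)$ be anchored. Then $(q_n)$ is tame, $\theta$ is a Pisot number,
$\theta^r=\beta^s$ for some positive integers $r,s$, and $G(n)=O(\theta^n)$.
\end{lemma}
{\em Proof.} Let $n$ be large and put $m_n=m(\ell_n)$. By Lemma \ref{digits}
there are $0\leq i<j\leq KN$ such that the factors belonging to $q_{n+i}$ and
$q_{n+j}$ begin at positions having the same last $m_n$ digits. These positions
are $O(G(n))=O(U_{m_n})$, so they have at most $m_n+h$ digits, where $h$ is a
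constant. Therefore
\begin{equation}
q_{n+j}-q_{n+i}=\sum_{l<h}\eta_l\,U_{m_n+l}, \label{diff}
\end{equation}
where the $\eta_l$ are bounded integers. Colour $n$ by
$(i,j,\eta_0,\ldots,\eta_{h-1})$. The number of colours is finite.

Let $g$ be the degree of $\beta$. By van der Waerden's theorem, every interval
of a certain fixed length, far enough to the right, contains a monochromatic
arithmetic progression of $g+1$ terms. Hence there are a colour, an integer
$r\geq 1$ and an infinite set $I$ such that $n,n+r,\ldots,n+gr$ have this
colour for all $n\in I$. For this colour put
$$D_n=q_{n+j}-q_{n+i},\qquad J(m)=\sum_{l<h}\eta_l\,U_{m+l}.$$
By Lemma \ref{seq}(iv), $q_n\sim c'n^d\theta^n$ with $c'>0$. So $D_n>0$ for
large $n$, and $D_{n+r}/D_n\rightarrow\theta^r$. In particular, $J$ is a
nonzero solution of the recurrence of $U$, and $J(m)\sim\gamma\beta^m$ with
$\gamma\neq 0$. Now (\ref{diff}) shows that for $0\leq k<g$
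$$\beta^{\,m_{n+(k+1)r}-m_{n+kr}}\rightarrow\theta^r\qquad
(n\rightarrow\infty,\ n\in I).$$
The exponents are integers. Hence $\theta^r=\beta^s$ for some $s\geq 1$, and
$m_{n+kr}=m_n+ks$ for $0\leq k\leq g$ and large $n\in I$.

Let $Q(X)=\sum_{k\leq g}Q_kX^k$ be the minimal polynomial of $\beta^s$. For
large $n\in I$ we have
$$\sum_kQ_kD_{n+kr}=\sum_kQ_kJ(m_n+ks)=0.$$
By Lemma \ref{seq}(i), the polynomial $Q(X^r)$ annihilates $(D_n)$. It has
simple roots. So for large $n$, $D_n$ is a linear combination, with constant
coefficients, of powers $\lambda^n$ such that $\lambda\in\Lambda$ and
$\lambda^r$ is a conjugate of $\theta^r$. Each conjugate of $\theta^r$ is the
$r$th power of a conjugate of $\theta$, and the conjugates of $\theta$ lie in
$\Lambda$. By (N1), each such $\lambda$ is a conjugate of $\theta$. Thus $\mu$
annihilates $(D_n)$, and $(X^{j-i}-1)\mu(X)$ annihilates $(q_n)$. The only root
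of unity in $\Lambda$ is $1$. Hence $(X-1)\mu(X)$ annihilates $(q_n)$, so
$(q_n)$ is tame.

If $\theta'\neq\theta$ is a conjugate of $\theta$, then $(\theta')^r$ is a
conjugate of $\beta^s$, different from $\beta^s$ by (N1). So $|\theta'|<1$ and
$\theta$ is a Pisot number. Finally, $G(n)\leq q_n=O(\theta^n)$. $\Box$

\subsection{The balance condition}
Let $ub$ be a prefix of $y$, where $b\in A$. Suppose that $\sigma(b)=vbw$ and
that the position $k$ of $\sigma(b)$ is marked. We have
$$\sigma^{n+1}(b)=\sigma^n(v)\cdots\sigma(v)\,\sigma(b)\,
\sigma(w)\cdots\sigma^n(w).$$
Therefore
\begin{equation}
p_n=|\sigma^{n+1}(u)|+\sum_{j=1}^n|\sigma^j(v)|+k \label{loop}
\end{equation}
is a marked position. We call $(p_n)$ a {\em loop sequence} at $b$. It belongs
to $\E$ and is $O(G(n))$. If $uv$ is empty, it is constant. Otherwise $uv$
begins with $a$, and $p_n\geq G(n)$ for $n\geq 1$.

If $ub$ is a prefix of $y$ and $b$ is live, define
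$$F_{u,b}(n)=|\sigma^n(u)|+\alpha_b(n).$$
Let $\sigma(b)=vb'w$, where $b'$ is the first live letter. Then
$F_{u,b}(n+2)=F_{\sigma(u)v,b'}(n+1)$, and by (N3) and (\ref{rec}) this is a
loop sequence at $b'$. Since $w_0$ contains a live letter, there is a loop
sequence (\ref{loop}) with $u\neq\varepsilon$.

\begin{lemma}\label{loops}
There is an anchored sequence, and every loop sequence is tame.
\end{lemma}
{\em Proof.} Consider (\ref{loop}) with $uv\neq\varepsilon$. We show that it
is tame, and in each case we find an anchored sequence.

Assume first that $b$ is large. By Lemma \ref{seq}(v), $v$ or $w$ contains a
large letter. If $w$ does, then for all $n'\geq n$ the word $z$ continues from
$p_{n'}$ with the image under $\psi$ of a fixed suffix of $\sigma(b)$ followed
by $\sigma(w)\cdots\sigma^n(w)$. So $(p_n)$ is anchored with $K=1$. If $v$
contains a large letter, use the factors ending at $p_{n'}$ instead. By Lemma
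\ref{anch}, $(p_n)$ is tame.

Assume then that $b$ is not large. The letter $a$ is large, and by Lemma
\ref{seq}(v) the word $w_0$ contains a large letter. So $y$ contains
infinitely many large letters, and our occurrence of $b$ lies between two
consecutive ones. Apply $\sigma$ to this factor. By (N3) we obtain an
occurrence in $y$ of a factor $ctc'$ with the following properties. The
letters $c$ and $c'$ are large, and $t$ has no large letter. The last large
letter of $\sigma(c)$ is $c$, and the first large letter of $\sigma(c')$ is
$c'$. The word $t$ contains the image of our occurrence of $b$. Thus $t$ has a
live letter, and $p_n$ lies in the corresponding occurrence of $\sigma^n(t)$,
whose length is $o(G(n))$.

We construct a tame sequence $(q_n)$ with
\begin{equation}
0\leq p_n-q_n=o(G(n))\quad\mbox{for large } n. \label{near}
\end{equation}
Write $\sigma(c)=v'cw'$, where $w'$ has no large letter. Then $v'$ has a large
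letter.

If $c$ is live, take a loop sequence for this occurrence of $c$ and this
factorization, and let $q_n$ be its term of index $n-1$. By the first case,
this loop sequence is anchored and $(q_n)$ is tame. The position $q_n$ lies in
$\sigma^n(c)$, at distance at most $|\sigma(c)|+\sum_{j<n}|\sigma^j(w')|$ from
its right end. This is $o(G(n))$, so (\ref{near}) holds.

If $c$ is not live, let $q_n$ be the first marked position in $\sigma^n(t)$.
Then (\ref{near}) holds, $q_n\geq G(n)$, and $(q_n)\in\E$ by Lemma
\ref{seq}(ii). For $n'\geq n$, the position $q_{n'}$ is immediately preceded by
at least $|\sigma^n(c)|$ unmarked letters. By Lemma \ref{marks}(ii), the factor
of $z$ of length $|\sigma^n(c)|$ ending at $q_{n'}$ is determined by its last
letter. As $c$ is large, $(q_n)$ is anchored, and hence tame.

On the other side we argue in the same way. If $c'$ is live, we use a loop
sequence at $c'$. Otherwise we use the last marked position in $\sigma^n(t)$
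and the factors beginning there. This gives a tame sequence $(q'_n)$ with
$0\leq q'_n-p_n=o(G(n))$ for large $n$.

By Lemma \ref{anch}, $\theta$ is a Pisot number and $G(n)=O(\theta^n)$. So the
tame sequence $q'_n-q_n$ is $o(\theta^n)$. A nonzero element of $V$ is
asymptotic to a nonzero multiple of $\theta^n$. Hence $q'_n-q_n$ is eventually
constant. It follows that the integer sequence $p_n-q_n$ is bounded and takes
some value infinitely often. By Lemma \ref{seq}(i) it is eventually constant.
Thus $(p_n)$ is tame. $\Box$

\begin{lemma}\label{nec}
The presentation is balanced.
\end{lemma}
{\em Proof.} By Lemma \ref{loops}, all sequences $F_{u,b}$ are tame. Let
$e=(b,v,c)$ be an edge of $\Gamma$, and choose a prefix $ub$ of $y$. Then
$\sigma(u)vc$ is a prefix of $y$ and
$$\delta_e(n)=F_{\sigma(u)v,c}(n)-F_{u,b}(n+1).$$
This proves (B1).

Let $e_1\cdots e_k$ be a cycle at $b$, and let $\kappa$ be the sum of the
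numbers $\kappa_{e_i}$. The cycle gives a factorization $\sigma^k(b)=vbw$ such
that
$$\Delta(n):=|\sigma^n(v)|+\alpha_b(n)-\alpha_b(n+k)
=\sum_{i=1}^k\delta_{e_i}(n+k-i).$$
So $\Delta(n)=T(n)+\kappa$ for large $n$, where $T\in V$. Choose a prefix $ub$
of $y$ and put
$$p_n=|\sigma^{k(n+1)}(u)|+\sum_{j=1}^n|\sigma^{kj}(v)|+\alpha_b(k).$$
This is a loop sequence for the normal presentation $(\sigma^k,a,\psi)$. By
Lemma \ref{loops} it is tame with respect to $\theta^k$. The same is true of
$n\mapsto F_{u,b}(k(n+1))$, and hence of the difference
$$p_n-F_{u,b}(k(n+1))=\sum_{j=1}^n\Delta(kj).$$
For large $n$ the right-hand side is the sum of $n\kappa$, a constant, and a
linear combination of the $n$th powers of the conjugates of $\theta^k$.
Therefore $\kappa=0$, which proves (B2). $\Box$

\section{The automaticity problem for morphic words}
We can now state the criterion without any assumption on the growth of the
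morphism.

\begin{theorem}\label{main}
Let $x$ be a morphic word which is not ultimately periodic. Let $P$ be
admissible for $x$, and take a normal presentation of the associated word $z$,
with growth rate $\theta$. Let $U$ be a Pisot numeration system with Pisot
number $\beta$. Then $x$ is $U$-automatic if and only if
\begin{enumerate}
\item[(i)] $\theta$ is a Pisot number and $\theta^r=\beta^s$ for some positive
integers $r,s$, and
\item[(ii)] the presentation is balanced.
\end{enumerate}
\end{theorem}
{\bf Proof.} The conditions are sufficient by Lemma \ref{suff}. Suppose that
$x$ is $U$-automatic. Then $\theta>1$ by Lemma \ref{poly}. Lemmas \ref{anch}
and \ref{loops} give (i), and Lemma \ref{nec} gives (ii). $\Box$
\medskip

The multiplicative dependence in (i) is what the theorem of Durand \cite{D1}
predicts. The new content is that (i) and (ii) together characterize
automaticity.

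\begin{theorem}\label{dec}
Let a morphic word $x$ be given.
\begin{enumerate}
\item[(i)] It is decidable whether $x$ is $k$-automatic for some $k\geq 2$,
and the set of all such $k$ can be computed.
\item[(ii)] Given a Pisot numeration system $U$, it is decidable whether $x$
is $U$-automatic.
\end{enumerate}
In case of a positive answer an automaton for $x$ can be constructed.
\end{theorem}
{\bf Proof.} Compute an admissible $P$ by Lemma \ref{adm}, and then a normal
presentation of $z$. If $w_0$ has no live letter, all marked positions lie in
$\sigma(a)$. Then $x$ is an explicitly known ultimately periodic word, and it
is automatic in every system.

Otherwise apply Theorem \ref{main}. We can decide whether $\theta$ is a Pisot
number, and by Section 5 whether the presentation is balanced. Multiplicative
dependence of two algebraic numbers is decidable, because the exponents in a
relation can be bounded effectively \cite{Ma}. This proves (ii). If $\beta=k$
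is an integer, condition (i) of Theorem \ref{main} says that $\theta\geq 2$ is
an integer and that $k$ and $\theta$ are powers of a common integer. This
proves (i). Lemma \ref{suff} supplies the automaton. $\Box$
\medskip

By Christol's theorem (see \cite{AS}), Theorem \ref{dec} also decides whether
a power series over a finite field ${\mathbb F}_q$ whose coefficients form a
given morphic word is algebraic over ${\mathbb F}_q(X)$.

We close with an example showing that the set of eigenvalues does not settle
the problem. Let $\varphi$ map $d$ to $1$ and $a,b,c$ to $0$. The morphism
$$a\mapsto adc,\qquad b\mapsto b^3,\qquad c\mapsto c^4b,\qquad d\mapsto db^2$$
gives the word whose letters $1$ are at the positions $(2\cdot 4^n+1)/3$. This
word is $4$-automatic. If instead $a\mapsto adbc$ and $d\mapsto d$, the
eigenvalues are still $1$, $3$ and $4$, but the positions are
$(2\cdot 4^n+1)/3+n$. Here $P=1$ is admissible, and an arithmetic subsequence
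of these positions is a loop sequence which is not tame. So the second word is
not automatic in any Pisot numeration system.

\end{document}
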